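# Mixed Hodge structures and motives for nilpotent covers, and a question of Papadima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque, Geske, Herradón Cueto, Maxim and Wang put a mixed Hodge structure on the torsion of the Alexander modules of a smooth variety with an algebraic map to $\mathbb C^*$. We extend their theorem from infinite cyclic covers to virtually nilpotent covers, from smooth to arbitrary varieties, and from Hodge structures to Nori motives. For covers that are not defined algebraically, we prove quasi-unipotence and construct the action of a stabilizer subgroup of the motivic Galois group. We show that a full Hodge structure does not exist in that generality, which answers Papadima's question. Finally, we construct non-semisimple torsion Alexander modules for algebraic maps on smooth varieties. They attain the known bound on Jordan blocks in every degree and dimension.

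## 1. Introduction

Varieties are reduced, separated and of finite type over $\mathbb C$. Coefficients are rational unless stated otherwise. We abbreviate "mixed Hodge structure" to MHS.

### 1.1. Known results

Let $U$ be a smooth connected variety and $\xi:\pi_1(U)\to\mathbb Z$ an epimorphism. Let $A_i(U^\xi)$ be the $\mathbb Q[t^{\pm1}]$-torsion in the homology of the infinite cyclic cover $U^\xi$. Papadima asked whether $A_i(U^\xi)$ always has a natural MHS [EGHMW, Question 1.1].

The main theorem of [EGHMW] (Theorem 1.2) constructs one when $\xi$ is induced by an algebraic map $U\to\mathbb C^*$. If $t^N$ is unipotent, then $\log t^N:A_i\to A_i(-1)$ is a morphism of MHS. So is the map $A_i\to H_i(U)$, by their Theorem 1.3. Hain [Ha] had earlier treated homotopy fibres with finite-dimensional cohomology and unipotent monodromy.

The strongest further results that I know are these.

- Elduque, Herradón Cueto, Maxim and Wang [EHMW] treat a map from any variety to $(\mathbb C^*)^r$. They show that the largest finite-dimensional submodule of each cohomological Alexander module is quasi-unipotent and has a MHS.
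- Elduque and Herradón Cueto [EH] treat a map from a smooth variety to a semiabelian variety. They put a *real* MHS on the quotients of the Alexander modules by powers of augmentation ideals. They obtain a rational MHS when the target is a torus, and leave the general rational case open.
- For arbitrary $\xi$ on a smooth quasi-projective variety, Budur, Liu and Wang [BLW, Proposition 1.4] show that $t$ is quasi-unipotent on $A_i(U^\xi)$.

All three concern abelian covers. The Hodge structures all require an algebraic map to a semiabelian variety.

### 1.2. The main theorem

A *datum* $(f,y,\rho)$ consists of:

- a morphism $f:X\to Y$, where $X$ is any variety and $Y$ is normal and connected;
- a point $y\in Y$;
- an epimorphism $\rho:\pi_1(Y,y)\to\Gamma$, where $\Gamma$ is virtually nilpotent.

The case $X=Y$ is allowed. Let $X^\rho$ be the pull-back to $X$ of the pointed $\Gamma$-cover of $Y$. Left $\mathbb Q\Gamma$-modules define local systems on $Y$ and on $X$. Let $h$ denote either $H_i$ or $H^i$, and put
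$$M=h(X;\mathbb Q\Gamma).$$
Thus $M$ is either $H_i(X^\rho)$ or the cohomological Alexander module. It is a finitely generated right module over the Noetherian ring $\mathbb Q\Gamma$. Hence it has a largest finite-dimensional submodule, which we call $A$. For $\Gamma=\mathbb Z$, this is the torsion submodule.

Call a subgroup $\Delta\subset\Gamma$ *good* if it is torsion-free, nilpotent and of finite index. Let $I_\Delta\subset\mathbb Q\Delta$ be the augmentation ideal, and let $X_\Delta$ and $Y_\Delta$ be the corresponding finite covers. Let $\mathfrak p_\Delta$ and $\mathfrak g$ be the rational Malcev Lie algebras of $\pi_1(Y_\Delta)$ and $\Delta$. The algebra $\mathfrak g$ does not depend on $\Delta$.

Let $\mathcal M$ be either the category of graded-polarizable rational MHS or the category of rational Nori motives over $\mathbb C$. Let $G$ be its Tannakian group for the Betti fibre functor. An algebraic $G$-action on a finite-dimensional vector space is the same as a MHS, respectively a motivic structure, on that space.

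The group $G$ acts on $\mathfrak p_\Delta$ (see §2). Define
$$G_\rho=\text{the stabilizer in $G$ of }\ker(\mathfrak p_\Delta\to\mathfrak g).$$
This subgroup does not depend on $\Delta$. If $X=Y$ and $\rho=\xi$ maps onto $\mathbb Z$, it is the stabilizer of the line $\mathbb Q\xi\subset H^1(X)$.

**Theorem A.** *The following hold for every datum.*

1. *Some good subgroup $\Delta$ acts unipotently on $A$. For such $\Delta$, the map $A\to M/MI_\Delta^m$ is injective for $m\gg0$.*
2. *The space $A$ and all the spaces $M/MI_\Delta^m$, for $\Delta$ good and $m\ge1$, carry canonical algebraic actions of $G_\rho$. The natural maps between them are equivariant. For each of these spaces $V$, the map $V\otimes\mathfrak g\to V$ given by logarithms of deck transformations is equivariant. For $\Gamma=1$, the action is the usual one on $h(X)$.*
3. *Let $(f_1,y_1,\rho_1)$ be a second datum. Let $u:X\to X_1$ and $v:(Y,y)\to(Y_1,y_1)$ be morphisms such that $f_1u=vf$ and $v_*$ descends to $\Gamma\to\Gamma_1$. In homology, the induced maps $M/MI_\Delta^m\to M_1/M_1I_{\Delta_1}^m$, for $\Delta$ mapping into $\Delta_1$, are $(G_\rho\cap G_{\rho_1})$-equivariant. The same holds for $A\to A_1$ whenever $u_*A\subset A_1$. This inclusion is automatic if the image of $\Gamma$ has finite index.*

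**Corollary 1.1.** *Suppose that $\Gamma$ is any lower central series quotient of $\pi_1(Y)$, or that $\Gamma=\pi_1(Y)$ is virtually nilpotent. Then, for every $X\to Y$, the spaces $A$ and $M/MI_\Delta^m$ canonically underlie Nori motives and rational MHS. The action of $\mathfrak g$ and the maps induced by $X^\rho\to X$ are morphisms.*

*Proof.* The kernel defining $G_\rho$ is either zero or the preimage of a term of the lower central series of the Malcev Lie algebra of $\pi_1(Y)$. So $G_\rho=G$. For the covering map, apply (3) with $X_1=X$ and $Y_1$ a point. ∎

Take $Y=\mathbb C^*$, $y=1$ and $\Gamma=\mathbb Z$. Then $\mathfrak g=\mathbb Q(1)$, and we recover the statements of [EGHMW, Theorems 1.2 and 1.3]. To my knowledge, the following parts are new.

- **Non-abelian deck groups.** For example, the corollary applies to the whole lower central tower of covers of any normal variety. If $X$ is normal with virtually nilpotent fundamental group, it applies to $\pi_2(X)\otimes\mathbb Q$.
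- **Semiabelian targets over $\mathbb Q$, with singular sources.** In particular $A$ has a rational MHS in this case, as asked in [EGHMW, §10.2].
- **The motivic structure**, already for $Y=\mathbb C^*$.
- **Arbitrary $\rho$.** Theorem A assumes no compatibility between $\rho$ and the Hodge structure of $Y$.

For abelian covers, the condition $G_\rho=G$ in the Hodge case is also necessary. Take $X=Y$, $\Gamma$ free abelian and $M=H_1(X^\rho)$. The image of $M/MI_\Gamma\to H_1(X)$ is $\ker(H_1(X)\to\Gamma\otimes\mathbb Q)$. If this map is a morphism for some MHS on its source, that kernel is a sub-MHS, so $G_\rho=G$.

### 1.3. Two questions from [EGHMW]

By a *pair* $(U,\xi)$ we mean a pointed smooth connected quasi-projective variety with an epimorphism $\xi:\pi_1(U)\to\mathbb Z$. Morphisms of pairs are pointed algebraic maps compatible with the epimorphisms.

**Theorem B.** *Suppose that $A_1(U^\xi)$ is given a MHS for every pair, so that morphisms of pairs induce morphisms of MHS. Then each of the following fails for some surface $U$:*

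*(a) for algebraic $\xi$, the MHS is that of [EGHMW];*

*(b) $A_1(U^\xi)\to H_1(U)$ is a morphism of MHS;*

*(c) $\log t^N:A_1(U^\xi)\to A_1(U^\xi)(-1)$ is a morphism of MHS.*

So Papadima's question has a negative answer if "natural" means functorial with any one of these properties. Theorem A gives the structure that does survive for all $\xi$.

For $U$ smooth of dimension $n$ and $\xi$ algebraic, [EGHMW, Corollary 7.20] bounds the size of the Jordan blocks of $t$ on $A_i(U^\xi)$ by
$$b(i,n)=1+\left\lfloor\tfrac12\min(i,\,2n-2-i)\right\rfloor .$$
Section 10.2 of that paper asks for an example with a block of size greater than one. The examples recorded there have non-algebraic $\xi$ (Libgober) or singular $U$ [EHMW].

**Theorem C.** *For all $n\ge1$ and $0\le i\le2n-2$, there is a smooth quasi-projective $n$-fold $U$ with an algebraic map $f:U\to\mathbb C^*$, surjective on $\pi_1$, such that $t$ has a Jordan block of size $b(i,n)$ on $A_i(U^f)$. In particular, there is a smooth threefold for which $A_2(U^f)$ is not semisimple.*

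### 1.4. Sources of the method

Truncating by powers of the augmentation ideal is the strategy of [EGHMW, EH]. Hodge and motivic structures on unipotent fundamental groups go back to Morgan, Hain, Zucker and Beilinson; see [Ha, HZ, DG, Ja]. The inductive construction in §2 is in the style of [Had]. We combine it with Nori's cellular complexes in order to allow coefficients that are not motivic. Lemma 3.1 is essentially due to Brown and Dror [BD].

## 2. Homology with unipotent coefficients

In this section $Y$ is any connected variety. Put $\pi=\pi_1(Y,y)$, let $J\subset\mathbb Q\pi$ be the augmentation ideal, and put $\Lambda_m=\mathbb Q\pi/J^m$. Let $L_m$ be the local system of the left module $\Lambda_m$.

**Proposition 2.1.**

*(a) The group $G$ acts canonically on the algebras $\Lambda_m$. The projections $\Lambda_{m+1}\to\Lambda_m$, the coproducts $\Lambda_{2m}\to\Lambda_m\otimes\Lambda_m$, and the maps induced by pointed morphisms are equivariant. The action on $J/J^2=H_1(Y)$ is the usual one.*

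*(b) Let $G'\subset G$ be a closed subgroup. Let $V$ be a finite-dimensional representation of $G'$ with an equivariant left module structure $\Lambda_m\otimes V\to V$. For every $X\to Y$, the group $G'$ acts canonically on $h(X;V)$. This action is natural in $V$, commutes with tensoring $V$ by a representation of $G'$, and is the usual one for $V=\mathbb Q$.*

*(c) Let $u:X\to X_1$ cover a pointed morphism $v:Y\to Y_1$, and let $V$ be as in (b) for $Y_1$. Then $u_*$ and $u^*$, with coefficients in $V$, are equivariant.*

We use two known results.

**Six operations.** For quasi-projective $Z$ there are triangulated categories $D(Z)$ with the six operations, such that $D(\mathrm{pt})=D^b(\mathcal M)$. They have a Betti realization to $D^b_c(Z,\mathbb Q)$ that commutes with the operations. They give $H^*(Z)$ its usual structure. See [Sa1, §4] and [Sa2] for Hodge modules, and [IM, Te] for Nori motives.

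**Cellular filtrations** (Beilinson, Nori; [HM, §§2.5, 9.2]). Let $X$ be affine. Consider finite filtrations $\emptyset=X^{-1}\subset X^0\subset\dots\subset X$ by closed subsets with $\dim X^j\le j$. Every such filtration is contained termwise in one that is *cellular*, meaning that $H^k(X^j,X^{j-1})=0$ for $k\ne j$.

### Step 1. Part (a) for affine $Y$

Call $V\in D(Y)$ *lisse* if its realization is a local system in degree zero. Then $V_y\in\mathcal M$. We regard objects of $D^b(\mathcal M)$ as constant objects on $Y$.

For lisse $V,V'$, put $K(V,V')=R\Gamma(Y,\mathcal Hom(V,V'))\in D^{\ge0}(\mathcal M)$. Adjunction gives
$$\operatorname{Hom}_{D(Y)}(V\otimes N,V')=\operatorname{Hom}(N,K(V,V'))\qquad(N\in D^b(\mathcal M)).$$
The object $H^0K(V,V')$ has underlying space $\operatorname{Hom}_\pi(V_y,V'_y)$. Restriction to $y$ makes it a subobject of $\operatorname{Hom}_{\mathbb Q}(V_y,V'_y)$. Taking $N=\mathbb Q$ gives the following rule.

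> (R) A map between the local systems underlying two lisse objects lifts to $D(Y)$ if and only if its stalk at $y$ is $G$-equivariant. The lift is unique.

We claim that $L_m$ lifts to a lisse object for which $1\in\Lambda_m$ is $G$-fixed. For $m=1$, take the unit object.

Suppose that $L_m$ has been lifted. Put $K=K(L_m,\mathbb Q)$ and $N=H^1K$. Restriction to $y$ and evaluation at $1$ give a morphism $e:K\to\mathbb Q$, which is an isomorphism on $H^0$. Its fibre therefore lies in $D^{\ge1}$ and has first cohomology $N$. Truncating the fibre gives a morphism $s:N[-1]\to K$ that is the identity on $H^1$ and satisfies $es=0$.

By adjunction, $s$ defines the last arrow of a triangle
$$N^\vee\to L'\to L_m\to N^\vee[1].$$
The object $L'$ is lisse. The connecting map $\operatorname{Hom}(N^\vee,\mathbb Q)\to\operatorname{Ext}^1_\pi(\Lambda_m,\mathbb Q)$ is bijective. In other words, $L'_y$ is the universal extension of $\Lambda_m$ by a trivial module. The same is true of $\Lambda_{m+1}$, because
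$$(J^m/J^{m+1})^\vee=\operatorname{Hom}_\pi(J^m,\mathbb Q)\xrightarrow{\ \sim\ }\operatorname{Ext}^1_\pi(\Lambda_m,\mathbb Q).\tag{2.1}$$
Hence $L'_y\cong\Lambda_{m+1}$, compatibly with the projections to $\Lambda_m$.

Since $es=0$, the morphism $1:\mathbb Q\to\Lambda_m$ lifts to $L'_y$. So there is a $G$-fixed lift $w\in\Lambda_{m+1}$ of $1$, and $w$ is a unit. Changing the identification by right multiplication by $w^{-1}$ proves the claim. The case $m=1$ also identifies $J/J^2$ with $H^1(Y)^\vee$ in $\mathcal M$.

Now let $V$ be lisse with $J^mV_y=0$. Evaluation at $1$ is a bijective morphism $H^0K(L_m,V)\to V_y$, hence an isomorphism. The evaluation map $L_m\otimes H^0K(L_m,V)\to V$ then shows that the action
$$\Lambda_m\otimes V_y\to V_y$$
is $G$-equivariant. For $V=L_m$, this says that multiplication is equivariant.

It also follows that $\lambda\mapsto\lambda x$ is equivariant for every $G$-fixed $x\in V_y$. Apply this to the vector $1$ in another lift of $L_m$, in $L_{m-1}$, and in $v^*L_m^{Y_1}$. Apply it also, with $2m$ in place of $m$, to $1\otimes1$ in $L_m\otimes L_m$. This proves that the action is canonical and gives the rest of (a).

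By (R), the lift of $L_m$ is unique up to unique isomorphism. Moreover, right multiplication $L_m\otimes\Lambda_m\to L_m$ and the maps $L_{m+1}\to L_m$ and $L_m\to v^*L_m^{Y_1}$ all lift to $D(Y)$.

### Step 2. Parts (b) and (c) for affine varieties

Let $Z'\subset Z$ be closed subsets of $X$, and let $L$ be lisse on $Y$. Extending $L$ by zero from $Z\setminus Z'$ makes $H^k(Z,Z';L)$ an object of $\mathcal M$. The same then holds for $H_k(Z,Z';L)=H^k(Z,Z';L^\vee)^\vee$. These structures are natural in the pair and in $L$. They are compatible with connecting maps and with tensoring $L$ by an object of $\mathcal M$.

Choose a cellular filtration of $X$. For a finite-dimensional left $\Lambda_m$-module $V$, let $C(X;V)$ be the complex with terms $H_j(X^j,X^{j-1};V)$. In the cohomological case, use $H^j(X^j,X^{j-1};V)$.

The module $V$ is an iterated extension of trivial modules. So the relative groups vanish in degrees other than $j$. Consequently $C(X;V)$ computes the (co)homology of $X$ with coefficients in $V$, and it is an exact functor of $V$. Taking a finite free presentation of $V$ gives
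$$C(X;V)=C(X;L_m)\otimes_{\Lambda_m}V.\tag{2.2}$$

By Step 1, $C(X;L_m)$ is a complex of right $\Lambda_m$-modules in $\mathcal M$. Therefore $G'$ acts diagonally on (2.2), and hence on $h(X;V)$. The action is independent of $m$, is natural in $V$, and commutes with tensoring by representations. For $V=\mathbb Q$ it is the usual action, since the comparison with cellular (co)homology is built from maps of pairs.

For (c), choose a cellular filtration of $X_1$ with $u(X^j)\subset X_1^j$. The map $C(X;L_m)\to C(X;v^*L_m^{Y_1})$ is equivariant. So is the map induced by $u$ between the latter complex and $C(X_1;L_m^{Y_1})$. Now apply (2.2).

Any two cellular filtrations lie in a third. The case $u=\mathrm{id}$ therefore shows that the action does not depend on the filtration.

### Step 3. Arbitrary varieties

Call $Z'\to Z$ a *universal equivalence* if $H^*(T;V)\to H^*(T\times_ZZ';V)$ is bijective for every variety $T\to Z$ and every local system $V$ of finite rank on $T$. Such maps are stable under composition and base change. All fibre products are given their reduced structure.

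**Lemma 2.2.** *Every variety $Z$ receives a universal equivalence from an affine variety.*

*Proof.* For quasi-projective $Z$, use Jouanolou's affine-space bundle with affine total space [Jo]. In general, use induction on the dimension.

Chow's lemma gives a proper map $\tilde Z\to Z$ with $\tilde Z$ quasi-projective, which is an isomorphism outside a closed subset $S\subset Z$. We can arrange that $S$ and its preimage $E$ have dimension less than $\dim Z$. Choose universal equivalences $P_1\to\tilde Z$, $P_2\to S$ and $E_0\to E$ with affine sources. Then
$$E'=(E_0\times_{\tilde Z}P_1)\times_SP_2$$
is affine, and $E'\to E$ is a universal equivalence.

Embed $E'$ as a closed subvariety of $\mathbb A^r$, and replace each $P_j$ by $P_j\times\mathbb A^r$. Now $E'$ is a closed subvariety of both $P_1$ and $P_2$. Gluing them along $E'$ gives an affine variety $Z'$ with a morphism to $Z$.

Let a subscript $T$ denote base change to $T\to Z$. With coefficients in $V$ we have
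$$H^*(T,S_T)\cong H^*(\tilde Z_T,E_T)\cong H^*(P_{1,T},E'_T)\cong H^*(Z'_T,P_{2,T}).$$
These isomorphisms come from proper base change, the five lemma, and excision, respectively. Also $H^*(S_T)\cong H^*(P_{2,T})$. The five lemma gives $H^*(T)\cong H^*(Z'_T)$. ∎

A *model* of $X\to(Y,y)$ is a morphism of affine varieties $X^a\to(Y^a,y^a)$ that maps to it by universal equivalences. Models exist: apply the lemma to $Y$, and then to $X\times_YY^a$.

The variety $Y^a$ is connected, and $h(X^a;V)\cong h(X;V)$. Pull-back to $Y^a$ is bijective on $H^1$ with local coefficients. By (2.1) and induction on $m$, the map $\Lambda_m(Y^a)\to\Lambda_m(Y)$ is therefore bijective. Transport the actions of Steps 1 and 2 along these isomorphisms.

Given $(u,v)$ and models of its source and target, the morphism
$$X^a\times_{X_1}X_1^a\to Y^a\times_{Y_1}Y_1^a$$
is a model of the source that maps to both given models. This proves naturality. For $(u,v)$ the identity, it proves independence of the model. Proposition 2.1 follows. ∎

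### The group $G_\rho$

The Malcev Lie algebra of a finitely generated group is the space of primitive elements of its completed group algebra. Conversely, the completed group algebra is the completed enveloping algebra of the Malcev Lie algebra [Qu, Appendix A]. So Proposition 2.1(a) gives an action of $G$ on $\mathfrak p_\Delta$.

For good subgroups $\Delta'\subset\Delta$, the map $\mathfrak p_{\Delta'}\to\mathfrak p_\Delta$ is equivariant. It is surjective, since it is surjective on abelianizations. Hence $G_\rho$ is independent of $\Delta$.

The algebra $\mathbb Q\Delta/I_\Delta^n$ is the quotient of $\Lambda_n(Y_\Delta)$ by the ideal generated by $\ker(\mathfrak p_\Delta\to\mathfrak g)$. Thus $G_\rho$ acts on it, and the map $\mathfrak g\to\mathbb Q\Delta/I_\Delta^n$ is equivariant. This algebra and its action do not change when $\Delta$ is replaced by $\Delta'$.

## 3. Completions

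Let $\Delta$ be a finitely generated torsion-free nilpotent group. Let $\Bbbk$ be $\mathbb Q$ or $\mathbb C$, and put $R=\Bbbk\Delta$. Let $I$ be the augmentation ideal and put $R_n=R/I^n$.

The ring $R$ is Noetherian, and $I$ has the Artin–Rees property. That is, the $I$-adic topology of a finitely generated module induces the $I$-adic topology on each submodule ([BD], [Pa, Chapter 11]). Consequently $I$-adic completion is exact on finitely generated modules, on either side.

For a right module $N$, write $N[I^m]=\{x:xI^m=0\}$ and $N^{\rm un}=\bigcup_mN[I^m]$.

**Lemma 3.1.** *Let $C$ be a bounded complex of finitely generated free right $R$-modules. Let $M$ and $H^{(n)}$ be the homology of $C$ and of $C\otimes_RR_n$ in a fixed degree.*

*(a) The map $\widehat M\to\varprojlim H^{(n)}$ is a topological isomorphism.*

*(b) The space $M^{\rm un}$ is finite-dimensional and maps isomorphically onto $(\widehat M)^{\rm un}$. In particular, $M^\Delta=(\widehat M)^\Delta$.*

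*Proof.* (a) By exactness, $\widehat M$ is the homology of $\widehat C$. The complexes $C\otimes_RR_n$ are finite-dimensional, so homology commutes with their inverse limit. A continuous linear bijection between inverse limits of finite-dimensional spaces is a homeomorphism.

(b) The submodule $M^{\rm un}$ is finitely generated. It is therefore killed by a power of $I$, and so is finite-dimensional. The quotient $N=M/M^{\rm un}$ satisfies $N^\Delta=0$, and
$$0\to M^{\rm un}\to\widehat M\to\widehat N\to0$$
is exact. It suffices to show that $(\widehat N)^\Delta=0$.

Exactness of completion implies that $\widehat R$ is flat over $R$ on both sides, and that $\widehat R\otimes_R\Bbbk=\Bbbk$. Let $F\to N$ be a resolution by finitely generated free modules. Then $\widehat F\to\widehat N$ is a flat resolution, and $\widehat F\otimes_R\Bbbk=F\otimes_R\Bbbk$. Hence $H_*(\Delta;\widehat N)=H_*(\Delta;N)$.

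The group $\Delta$ is the fundamental group of a closed orientable aspherical nilmanifold, of dimension $d$ say. Poincaré duality gives
$$(\widehat N)^\Delta\cong H_d(\Delta;\widehat N)\cong H_d(\Delta;N)\cong N^\Delta=0.\qquad∎$$

The lemma applies to the module $M$ of a datum. Indeed, $M=h(X_\Delta;\mathbb Q\Delta)$ by Shapiro's lemma, and $X_\Delta$ has the homotopy type of a finite complex. In this case $H^{(n)}=h(X_\Delta;R_n)$.

## 4. Quasi-unipotence

Write $\operatorname{Char}(Z)=\operatorname{Hom}(\pi_1(Z),\mathbb C^*)$, and identify characters with rank one local systems. We use the following known result.

> (GV) Let $B$ be a semiabelian variety, and let $P$ be a simple complex perverse sheaf on $B$ of geometric origin [BBD, 6.2.4]. Consider the characters $\psi$ such that $H^j(B;P\otimes\psi)\ne0$ for some $j\ne0$. They lie in a finite union of sets $\tau\cdot q^*\operatorname{Char}(B')$, where $\tau$ has finite order and $q:B\to B'$ is a semiabelian quotient with $\dim B'<\dim B$.

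Indeed, these characters form a proper closed subset by generic vanishing [LMW, Theorem 4.3]. By Esnault and Kerz [EK, Remark 1.5 and Theorem 1.6], its components are torsion translates of subtori defined by quotient MHS of $H_1(B)$. Such quotients come from semiabelian quotients of $B$ [De, 10.1.3].

**Lemma 4.1.** *Let $f:X\to Y$ be a morphism with $Y$ normal and connected, and let $\chi\in\operatorname{Char}(Y)$. There is an integer $N\ge1$ with the following property. For every morphism $\varphi$ of unipotent complex local systems on $X$, and every positive integer $k\equiv1\pmod N$,*
$$\operatorname{rank}h(X;\chi^k\otimes\varphi)=\operatorname{rank}h(X;\chi\otimes\varphi).$$

*Proof.* By duality it suffices to treat $h=H^i$.

We first construct a morphism from $Y$ to a semiabelian variety that is bijective on rational $H_1$. Take a resolution $r:\tilde Y\to Y$. Its fibres are connected, so $H_1(\tilde Y)\to H_1(Y)$ is surjective. This quotient MHS defines a quotient $B_0$ of the semiabelian Albanese variety of $\tilde Y$.

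On each fibre of $r$, the map $\tilde Y\to B_0$ is trivial on $H_1$. It therefore lifts to the universal cover of $B_0$, which is a complex vector space. The fibre is compact and connected, so the map is constant on it. Since $Y$ is normal, the map descends to a morphism $Y\to B_0$.

Every component of $\operatorname{Char}(Y)$ contains a torsion point. So we can write
$$\chi=\tau\cdot\alpha^*\psi,$$
where $\tau$ has finite order, $\alpha:Y\to B$ is a morphism to a semiabelian variety, and $\psi\in\operatorname{Char}(B)$. Choose such an expression with $\dim B$ minimal. Let $N$ be the order of $\tau$.

No power $\psi^k$ with $k>0$ lies in an exceptional set of (GV). To see this, suppose that $\psi^k=\tau'q^*\psi'$, and choose a $k$-th root $\psi''$ of $\psi'$. Then $\psi/q^*\psi''$ has finite order, which contradicts the minimality of $\dim B$.

Let $\mathcal P$ be the abelian category of perverse sheaves on $B$ whose simple constituents are of geometric origin. By (GV) and induction on length, $H^j(B;P\otimes\psi^k)=0$ for all $P\in\mathcal P$, $j\ne0$ and $k>0$. Hence the functor $P\mapsto H^0(B;P\otimes\psi^k)$ is exact on $\mathcal P$. Its value has dimension equal to the Euler characteristic of $P$, because twisting by a rank one local system does not change Euler characteristics.

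Put $g=\alpha f$. The local system $\tau$ on $X$ is a summand of the direct image of the constant sheaf under a finite étale cover. So the perverse cohomology sheaves of $Rg_*\tau$ lie in $\mathcal P$. The same holds for $K_L=Rg_*(\tau\otimes L)$ whenever $L$ is unipotent, since $K_L$ is an iterated extension of copies of $Rg_*\tau$.

For positive $k\equiv1\pmod N$, the projection formula and the perverse spectral sequence give
$$H^i(X;\chi^k\otimes L)=H^i(B;K_L\otimes\psi^k)=H^0\big(B;{}^p\mathcal H^i(K_L)\otimes\psi^k\big),$$
naturally in $L$. For $\varphi:L\to L'$, the rank in question is thus the Euler characteristic of the image of ${}^p\mathcal H^i(K_L)\to{}^p\mathcal H^i(K_{L'})$. This does not depend on $k$. ∎

**Proof of Theorem A(1).** Choose a good $\Delta$ whose image in $GL(A_{\mathbb C})$ has connected Zariski closure. Replace $X$ and $Y$ by $X_\Delta$ and $Y_\Delta$. The new $Y$ is still normal.

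A connected nilpotent linear algebraic group is the product of a torus and a unipotent group. So $A_{\mathbb C}$ is a direct sum of generalized eigenspaces for $\Delta$, and each contains an eigenvector.

Let $\Sigma$ be the set of characters of $\Delta$ that have an eigenvector in $M_{\mathbb C}$. It is finite, because the sum of the eigenspaces is direct and $M_{\mathbb C}$ is Noetherian. We show that every element of $\Sigma$ has finite order.

Put $R=\mathbb C\Delta$. For a character $\chi$, let $\chi\otimes R$ be the bimodule $R$ with its left action twisted by $\chi$. The map $\delta\mapsto\chi(\delta)^{-1}\delta$ identifies it with the bimodule $R$ with its right action twisted by $\chi^{-1}$. Hence
$$\chi\in\Sigma\iff h(X;\chi\otimes R)^\Delta\ne0.$$

Put $H_\chi^{(n)}=h(X;\chi\otimes R_n)$. By Lemma 3.1, the condition on the right says that $\varprojlim_n(H_\chi^{(n)})^\Delta\neq0$. These spaces are finite-dimensional, so this is equivalent to the following:
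$$\text{for some $n$ and all $n'\ge n$, the map }(H_\chi^{(n')})^\Delta\to H_\chi^{(n)}\text{ is nonzero.}\tag{4.1}$$

Let $\delta_1,\dots,\delta_r$ generate $\Delta$. Define a map of left modules
$$\varphi_1:R_{n'}\to R_{n'}^{\,r},\qquad x\mapsto\big(x(\delta_s-1)\big)_s.$$
Let $\varphi_2:R_{n'}\to R_{n'}^{\,r}\oplus R_n$ have components $\varphi_1$ and the projection. The kernel of $h(X;\chi\otimes\varphi_1)$ is $(H_\chi^{(n')})^\Delta$. So the map in (4.1) is nonzero exactly when
$$\operatorname{rank}h(X;\chi\otimes\varphi_2)>\operatorname{rank}h(X;\chi\otimes\varphi_1).$$

The integer $N$ of Lemma 4.1 depends on $\chi$ but not on $\varphi$. Therefore $\chi\in\Sigma$ implies $\chi^k\in\Sigma$ for all positive $k\equiv1\pmod N$. Since $\Sigma$ is finite, $\chi$ has finite order.

Replace $\Delta$ by the common kernel of the characters in $\Sigma$. Then $\Delta$ acts unipotently on $A$, so $A\subset M^{\rm un}$. Conversely, $M^{\rm un}$ is finite-dimensional and $\Delta$-stable, so it generates a finite-dimensional $\Gamma$-module. Thus $A=M^{\rm un}$. By Lemma 3.1(b), $A$ injects into $\widehat M$, and hence into $M/MI_\Delta^m$ for $m\gg0$. ∎

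## 5. Proof of Theorem A(2) and (3)

**The quotients.** Fix a good $\Delta$, and put $R=\mathbb Q\Delta$ and $I=I_\Delta$. Apply Proposition 2.1(b) with $G'=G_\rho$ and $V=R_n$. This gives an action of $G_\rho$ on $H^{(n)}=h(X_\Delta;R_n)$. The transition maps and the multiplications $H^{(n)}\otimes R_n\to H^{(n)}$ are equivariant.

Let $\bar H^{(n)}$ be the image of $M$ in $H^{(n)}$. By Lemma 3.1(a), it equals the image of $H^{(n')}$ for $n'\gg n$. It is therefore $G_\rho$-stable. By the same lemma, the kernel of $M\to\bar H^{(n)}$ lies in $MI^m$ when $n\gg m$. Hence
$$M/MI^m=\bar H^{(n)}/\bar H^{(n)}I^m\qquad(n\gg m).$$

The right side is a representation of $G_\rho$, and the resulting action is independent of $n$. The projections as $m$ varies are equivariant. So is multiplication by $R_m$, and hence multiplication by $\mathfrak g$. For $\Gamma=1$ we have $R_n=\mathbb Q$, and we get the usual action.

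**The submodule $A$.** Choose $\Delta$ and $m$ with $AI^m=0$. Then $A=M^{\rm un}$, and Lemma 3.1(b) gives
$$A=\widehat M[I^m]=\varprojlim_n\,(M/MI^n)[I^m].$$
Each term on the right is a subrepresentation, because multiplication is equivariant and the image of $I^m$ in $R_n$ is $G_\rho$-stable.

The image of $A$ in $M/MI^n$ is the image of the term with index $n'$ for $n'\gg n$. So it is a subrepresentation too. For large $n$ the map $A\to M/MI^n$ is injective, and this defines the action on $A$. It is independent of $n$, and $A\otimes\mathfrak g\to A$ is equivariant.

**Changing $\Delta$.** Let $\Delta'\subset\Delta$ be good, and let $p:X_{\Delta'}\to X_\Delta$ be the covering map. Shapiro's isomorphism $h(X_{\Delta'};\mathbb Q\Delta')\cong h(X_\Delta;\mathbb Q\Delta)$ is the inclusion of coefficients followed by $p_*$. In cohomology, $p_*$ means the transfer. So we must check that
$$p_*:h(X_{\Delta'};R_n)\to h(X_\Delta;R_n)$$
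is equivariant. By Proposition 2.1(c), we may compute both actions over $Y_\Delta$.

In homology, the claim is part of that proposition. In cohomology, suppose first that $\Delta'$ is normal in $\Delta$. Then $p^*$ is injective and equivariant. The map $p^*p_*$ is the sum of the deck transformations, which are automorphisms of $X_{\Delta'}$ over $Y_\Delta$ and are therefore equivariant. Hence $p_*$ is equivariant. The general case follows by passing to a smaller normal subgroup, since transfers are surjective.

It follows that $M/MI_{\Delta'}^m\to M/MI_\Delta^m$ is equivariant. Consequently the action on $A$ is independent of $\Delta$, and $A\to M/MI_\Delta^m$ is equivariant for every good $\Delta$. This proves (2).

**Functoriality.** In the situation of (3), the pair $(u,v)$ lifts to the finite covers defined by $\Delta$ and $\Delta_1$. By Proposition 2.1(a), the map $\mathbb Q\Delta/I_\Delta^n\to\mathbb Q\Delta_1/I_{\Delta_1}^n$ is $(G_\rho\cap G_{\rho_1})$-equivariant. By parts (b) and (c), so is $H^{(n)}\to H_1^{(n)}$. Passing to subquotients proves the assertion for $M/MI_\Delta^m$.

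For $A$, choose $\Delta_1$ and then $\Delta$ small enough to act unipotently, and take $m$ large. Finally, suppose that the image of $\Gamma$ has finite index in $\Gamma_1$. Then $u_*A$ generates a finite-dimensional $\Gamma_1$-module, so it lies in $A_1$. ∎

**Remark 5.1.** Let $X=U$ be smooth and $Y=\mathbb C^*$, as in [EGHMW]. If $t$ is semisimple on $A$, our MHS equals theirs. Indeed, both are then induced by the injection of $A$ into the homology of a finite cyclic cover [EGHMW, Corollary 7.2].

Without semisimplicity, ours still has a concrete description when $y$ is a generic value. The map $H_i(f^{-1}(y))\to A$ is surjective by [EGHMW, §2.5], and it is a morphism by Theorem A(3). I do not otherwise compare this construction with those of [EGHMW, EHMW, EH], and no result here depends on such a comparison.

Theorem A also gives concrete structure for some non-algebraic classes.

**Corollary 5.2.** *Let $U$ be smooth and $\xi\in W_1H^1(U)$. Then $A_i(U^\xi)$ has a canonical rational filtration $W$. Maps between such pairs are strict for $W$, and $\log t^N$ maps $W_k$ into $W_{k-1}$.*

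*Proof.* Let $\mathcal M$ be the category of MHS. Deligne's splitting of the weight filtration defines a cocharacter $w:\mathbb G_m\to G_{\mathbb C}$. It acts by scalars on $W_1H^1(U)$, so it factors through $(G_\xi)_{\mathbb C}$. It has weight $-1$ on $\mathfrak g$.

By (2.2) and the construction above, $A_i(U^\xi)$ is a $G_\xi$-subquotient of a MHS. The induced rational filtration is split by $w$, so it is independent of all choices. Equivariant maps preserve the grading defined by $w$, and the assertions follow. ∎

## 6. Proof of Theorem B

Write $A_1(U,\xi)$ for $A_1(U^\xi)$. Assume that we are given a functorial MHS on these spaces.

**Step 1: an induced MHS on $H_1$.** Let $F$ be a pointed smooth connected quasi-projective variety, and let $(U,\xi)$ be a pair. Pull $\xi$ back to $F\times U$. Its cyclic cover is $F\times U^\xi$, so
$$A_1(F\times U,\xi)=H_1(F)\oplus A_1(U,\xi).$$
This is a decomposition of MHS, because it comes from the idempotent morphism of pairs $F\times U\to U\to F\times U$.

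The resulting MHS on $H_1(F)$ does not depend on $(U,\xi)$. Indeed, a morphism of pairs induces the identity on this summand, and any two pairs map to their product $(U\times U',\xi+\xi')$. Denote this MHS by $\mathsf H(F)$. It is functorial for pointed maps of $F$.

Take $F=U$ and use the diagonal $U\to U\times U$. We find that the covering map induces a morphism of MHS
$$A_1(U,\xi)\to\mathsf H(U).\tag{6.1}$$

**Step 2: failure of (a) and (b).** Let $E$ be an elliptic curve and put $B=E\times\mathbb C^*$. For every epimorphism $\xi:\pi_1(B)=\mathbb Z^3\to\mathbb Z$, the image of (6.1) is $\ker\xi\otimes\mathbb Q$. So every rational hyperplane of $\mathsf H(B)$ is a sub-MHS. By taking intersections, so is every rational line.

Each line then has type $(p,p)$ for some $p$. Two lines cannot have different types, since a third line in their span would not be a sub-MHS. Hence $\mathsf H(B)$ is pure of a single type $(p,p)$. The same holds for its retracts $\mathsf H(E)$ and $\mathsf H(\mathbb C^*)$.

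Now take the algebraic class defined by the projection $B\to\mathbb C^*$. Its module $A_1$ is $\mathsf H(E)$, which has even weight. The covering map sends it isomorphically onto $H_1(E)\subset H_1(B)$, which has weight $-1$. So (b) fails. The MHS of [EGHMW] satisfies (b), so (a) fails as well.

**Step 3: failure of (c).** Let $U\to E$ be the principal $\mathbb C^*$-bundle of a line bundle of degree one. Its fundamental group is the Heisenberg group, with generators $a,b$ and central commutator $c$. The element $c$ generates the fundamental group of the fibre.

Put $\xi(a)=1$ and $\xi(b)=0$. Then $\ker\xi=\langle b,c\rangle\cong\mathbb Z^2$, so
$$A_1(U,\xi)=\mathbb Qb\oplus\mathbb Qc,\qquad tb=b\pm c,\qquad tc=c.$$

The action $\mathbb C^*\times U\to U$ is a morphism of pairs. Together with (6.1) and the projection $U\to E$, it gives an exact sequence of MHS
$$\mathsf H(\mathbb C^*)\to A_1(U,\xi)\to\mathsf H(E).$$
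So $A_1(U,\xi)$ is pure of weight $2p$. Every morphism from it to its Tate twist is therefore zero. But $\log t^N=N(t-1)\neq0$, so (c) fails. ∎

The same proof applies to real MHS.

## 7. Proof of Theorem C

We use a family of rational surfaces with an anticanonical cycle removed, of the kind whose periods were studied by Looijenga [Lo].

**The threefold.** Blow up $\mathbb P^1_x\times\mathbb P^1_u\times\mathbb C^*_z$ along the two disjoint curves
$$\{x=0,\ u=1\}\quad\text{and}\quad\{x=\infty,\ u=z\}.$$
Let $S$ be the complement of the strict transforms of the four divisors $x=0$, $x=\infty$, $u=0$ and $u=\infty$.

The blow-up is smooth and projective over $\mathbb C^*$, and the removed divisor has relative normal crossings. Hence $z:S\to\mathbb C^*$ is a topological fibre bundle with connected fibres. Each fibre $S_z$ contains $(\mathbb C^*)^2$. It is the union of two charts:
$$\{(x,v)\in\mathbb C^2:\ u=1+xv\ne0\},\qquad\{(x',v')\in\mathbb C^2:\ u=z+x'v'\ne0\},$$
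where $x'=1/x$.

**An invariant class.** The form
$$\omega=\frac{dx\wedge du}{xu}=\frac{dx\wedge dv}{u}=-\frac{dx'\wedge dv'}{u}$$
is holomorphic, hence closed, on all of $S_z$. Its integral over the torus $T=\{|x|=|u|=1\}$ is $(2\pi i)^2$. So $[T]\ne0$ in $H_2(S_z)$. This torus lies in every fibre, so its class is invariant under monodromy.

**The monodromy.** For $0\le\theta\le2\pi$, define a singular sphere $\sigma_\theta$ in $S_{e^{i\theta}}$ by gluing three pieces:

- the disc $\{|x|\le1,\ v=0\}$, on which $u=1$;
- the parametrized cylinder $\{|x|=1,\ u=e^{is},\ 0\le s\le\theta\}$;
- the disc $\{|x'|\le1,\ v'=0\}$, on which $u=e^{i\theta}$.

These spheres vary continuously with $\theta$, so monodromy sends $[\sigma_0]$ to $[\sigma_{2\pi}]$. The discs are the same at $\theta=0$ and $\theta=2\pi$. At $\theta=2\pi$ the cylinder covers $T$ once. Hence
$$[\sigma_{2\pi}]=[\sigma_0]\pm[T].$$
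Thus $[\sigma_0]$ and $[T]$ span an invariant subspace $V\subset H_2(S_1)$ on which monodromy is a unipotent Jordan block of size two.

**All degrees and dimensions.** Put $k=b(i,n)-1$. Then $2k\le i$ and $2k\le2n-2-i$. So $g=n-1-2k$ is nonnegative, and $0\le i-2k\le2g$. Let $B$ be an abelian variety of dimension $g$, and set
$$U=\underbrace{S\times_{\mathbb C^*}\dots\times_{\mathbb C^*}S}_{k}\times B,$$
where the empty fibre product is $\mathbb C^*$.

The variety $U$ is smooth and quasi-projective of dimension $n$. The map $f=z$ is a fibre bundle with connected fibre $F=S_1^k\times B$. So $f$ is surjective on $\pi_1$, and $A_i(U^f)=H_i(F)$. Here $t$ acts as the monodromy or its inverse.

By the Künneth formula, $H_i(F)$ contains the invariant subspace $V^{\otimes k}\otimes H_{i-2k}(B)$, and $H_{i-2k}(B)\neq0$. The subspace $\operatorname{Sym}^kV\subset V^{\otimes k}$ is a Jordan block of size $k+1$. So $t$ has a block of size at least $b(i,n)$. By [EGHMW, Corollary 7.20], no block is larger. ∎
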